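\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\par\noindent{\it Proof.} }{$\hfill\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\Gr{{\mathbf G}}
\def\Cay{{\rm Cay}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\cR{\mathcal{R}}

\title{On sparse induced subgraphs of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Suppose that every set $U$ of vertices of an $n$--vertex graph spans at most $a|U|$ edges, where $a\ge1$. We show that the graph is an induced subgraph of a Cayley graph of a cyclic group of order $n^{2a/(a+1)+o(1)}$, and that this exponent is optimal even if all finite groups are allowed. For cubic graphs the answer is $n^{6/5+o(1)}$, which solves a problem of Fokam Souop and Bitjoka.
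}

\section{Introduction}

Let $\Gr$ be a finite group and let $S=S^{-1}$ be a subset of $\Gr$ avoiding the identity. The {\it Cayley graph} $\Cay(\Gr,S)$ has vertex set $\Gr$, and $x,y$ are adjacent if $x^{-1}y\in S$. For a graph $H$ on $n$ vertices we are interested in the number
\begin{equation}\label{def:eta}
\eta(H):=\min\{|\Gr| ~:~ H \mbox{ is an induced subgraph of some } \Cay(\Gr,S)\}\,.
\end{equation}
If the minimum is taken over abelian groups only, we write $\eta_{\rm ab}(H)$. In the abelian case this is a question about difference sets: the vertices must be placed in $\Gr$ so that no difference occurs both on an edge and on a non--edge.

The question goes back to Babai and S\'os \cite{BS} (see also \cite{GI}). They observed that any graph can be placed on a Sidon set, and so the classical construction \cite{ET} gives
\begin{equation}\label{f:Sidon}
\eta(H)\le\eta_{\rm ab}(H)\ll n^2\,.
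\end{equation}
They also proved that $\eta(H)\gg n^2/\log^2 n$ for almost all $H$. A typical graph is dense, however, and one can hope to do better when the {\it density}
\[
\rho(H):=\max_{U\neq\emptyset}\frac{e(U)}{|U|}
\]
is bounded. Here $e(U)$ is the number of edges inside a set of vertices $U$. The first case to look at is that of cubic graphs, where $\rho(H)=3/2$. Fokam Souop and Bitjoka \cite[Corollary 3.3]{FB} obtained the lower bound in
\begin{equation}\label{f:gap}
n^{6/5}\ll\max_{H\ {\rm cubic}}\eta_{\rm ab}(H)\ll n^2\,,
\end{equation}
and asked to close this gap \cite[Problem 3]{FB}. We show that the exponent $6/5$ is the right one, and we find the exponent for every other density.

\begin{theorem}\label{t:main}
Let $a\ge1$ be a rational number. There is $C=C(a)$ such that any graph $H$ on $n\ge2$ vertices with $\rho(H)\le a$ is an induced subgraph of a Cayley graph of $\Z/N\Z$ for every
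\begin{equation}\label{f:main_upper}
N\ge n^{\frac{2a}{a+1}}\exp\big(C\sqrt{\log n}\,\big)\,.
\end{equation}
On the other hand, if $a>1$, then there are graphs $H_n$ on $n$ vertices, with bounded degrees and $\rho(H_n)\le a$, such that
\begin{equation}\label{f:main_lower}
\eta(H_n)\cdot n^{-\frac{2a}{a+1}}\to\infty\,,\qquad n\to\infty\,.
\end{equation}
\end{theorem}

Several comments are in order.
First, a graph of maximum degree $D$ has density at most $D/2$. So for $D\ge3$ the exponent is $2D/(D+2)$, and it is attained by almost all $D$--regular graphs (Corollary \ref{cor:regular}). In particular, the maximum in \eqref{f:gap} is $n^{6/5+o(1)}$, but it is not $O(n^{6/5})$.
Secondly, bound \eqref{f:main_upper} needs no assumption on the degrees, and \eqref{f:main_lower} applies to all finite groups, so non--abelian groups do not improve the exponent. By approximation, the exponent is $2a/(a+1)$ for irrational $a$ as well.
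Thirdly, for planar graphs, and for any class with an excluded minor, the same construction gives $N=n^{1+o(1)}$ (Corollary \ref{cor:minor}).
Finally, in our embeddings the difference along each edge has a {\it unique} representation, although an average element of $\Z/N\Z$ has about $n^2/N$ of them. For cubic graphs this average is $n^{4/5-o(1)}$.

The source of such rare differences is the sphere construction of Behrend \cite{Behrend}, in the form used by Ruzsa and Szemer\'edi \cite{RSz}. We apply it separately for each edge, to a set of digits on which the two ends of the edge agree. Their construction corresponds to the simplest sparse graph.

\begin{example}[Matchings]\label{exm:matching}
Let $X\subseteq\{0,\dots,q-1\}^m$ lie on a sphere centred at the origin. One can take $|X|\ge q^{m-2}/m$. For each $x\in X$ join the points $(2x,1)$ and $(x,0)$ of $\Z^{m+1}$. The difference along this edge is $(x,1)$, and it has no other representation, since $2x'-x''=x$ with $x',x''\in X$ forces $x'=x''=x$. Thus a matching with $n$ edges fits into a box of volume $n^{1+o(1)}$.
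\end{example}

Here the ends of an edge share {\it all} digits of $x$, which is impossible in a large connected graph. In a cubic graph a given digit can be shared along nearly $2/3$ of the edges, namely, along a subgraph with small components. So each edge can share nearly $2m/3$ digits. Another pair of vertices with the same difference must satisfy $m$ linear equations, and convexity adds $2m/3$ more. This suggests the condition $n^2q^{-5m/3}\le1$, that is, $q^m\ge n^{6/5}$. Section \ref{sec:model} turns this calculation into a proof. In Section \ref{sec:general} we deal with vertices of large degree and obtain the lower bound.

\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple. Throughout, $H$ has vertex set $V$ and $|V|=n\ge2$. We write $[k]=\{1,\dots,k\}$ and $t_+=\max\{t,0\}$.

An injective map $\varphi$ from $V$ to an abelian group is called {\it separating} if for every edge $uv$ the equation
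\[
\varphi(u')-\varphi(v')=\varphi(u)-\varphi(v)\,,\qquad u',v'\in V\,,
\]
has only the solution $(u',v')=(u,v)$. Let $L(H)$ be the least $L$ for which there is a separating map $\varphi:V\to\{0,\dots,L-1\}\subseteq\Z$. Such a map remains separating modulo any $N\ge2L$, and then it embeds $H$ as an induced subgraph of $\Cay(\Z/N\Z,S)$, where $S$ consists of the differences $\pm(\varphi(u)-\varphi(v))$ along the edges. In particular,
\begin{equation}\label{f:eta_L}
\eta(H)\le\eta_{\rm ab}(H)\le2L(H)\,,
\end{equation}
and for the upper bounds it is enough to estimate $L(H)$.

\bigskip

Let $1\le b\le k$ be integers. A {\it $(k,b)$--cover} of $H$ is a sequence $F_1,\dots,F_k$ of spanning subgraphs such that each edge lies in at least $b$ of them. Given a cover, we fix for each edge $e$ a set $I_e\subseteq[k]$ of size $b$ such that $e\in F_i$ for all $i\in I_e$.

A graph that has an orientation with out--degrees at most $d$ is $2d$--degenerate, so it has a proper colouring with $2d+1$ colours. If $d=1$, the graph is called a {\it pseudoforest}. Each component of a pseudoforest contains at most one cycle, and hence has treewidth at most two. The next fact is a form of Hakimi's orientation theorem \cite{Hakimi}.

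\begin{lemma}\label{l:cover}
One has $\rho(H)\le k/b$ if and only if $H$ has a $(k,b)$--cover by pseudoforests.
\end{lemma}
\begin{proof}
A pseudoforest has at most $|U|$ edges inside any set $U$, so a cover gives $b\,e(U)\le k|U|$. Conversely, suppose that this inequality holds for all $U$, and take $b$ copies of each edge. By Hall's theorem we can assign each copy to one of its ends so that no vertex receives more than $k$ copies. This defines a bipartite multigraph between the edges and the vertices of $H$ with degrees at most $k$. By K\"onig's theorem it splits into $k$ matchings. Let $F_i$ consist of the edges of $H$ covered by the $i$th matching, each directed away from the vertex matched to it.
\end{proof}

Convexity will be used in the following form, where $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{l:sphere}
Let $\alpha,\beta>0$, and let $y,y',z$ be real vectors with $\|y\|=\|y'\|=\|z\|$ and $\alpha y-\beta y'=(\alpha-\beta)z$. If $\alpha\neq\beta$, then $y=y'=z$.
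\end{lemma}
\begin{proof}
Comparing the squares of the norms of both sides, we get $\langle y,y'\rangle=\|z\|^2$. Hence $\|y-y'\|=0$, and then $y=z$.
\end{proof}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, and subscripts list the parameters on which $C$ may depend. Logarithms are natural unless a base is shown.

\section{The model case}\label{sec:model}

Here we assume that $H$ has a cover by subgraphs with bounded components. This case already gives the exponent for cubic graphs. The two lemmas below make no use of this assumption and will be needed again in Section \ref{sec:general}.

The first lemma reduces the problem to finding labels for which each edge has few representations. Suppose that $H$ is oriented, $\psi:V\to\{0,\dots,Q-1\}^m$ is any map, and $\sigma$ is a proper colouring of $H$. We call $\sigma(y)$ the {\it type} of $y$. A {\it rival} of an edge $u\to v$ is a pair $(u',v')\in V^2$, possibly $(u,v)$ itself, such that
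\[
\sigma(u')=\sigma(u)\,,\qquad \sigma(v')=\sigma(v)\,,\qquad \psi(u')-\psi(v')=\psi(u)-\psi(v)\,.
\]

\begin{lemma}\label{l:rivals}
Suppose that $H$ has no isolated vertices, the out--degrees are at most $d$, there are at most $R$ types, and each edge has at most $K$ rivals. Then
\[
L(H)\ll(dKR)^3(2Q)^m\,.
\]
\end{lemma}
\begin{proof}
Form an auxiliary digraph on $V$. Draw an arc from $y$ to $y'\neq y$ if $y'$ is the first entry of a rival of an edge going out of $y$, or if $\sigma(y')=\sigma(y)$ and $\psi(y')=\psi(y)$. There are at most $dK$ arcs of the first kind from $y$. There are at most $K$ of the second kind, because replacing $y$ by $y'$ in a fixed edge containing $y$ produces a rival of that edge. Hence the auxiliary digraph has a proper colouring $c$ with at most $2(d+1)K+1\le5dK$ colours.

Number the possible pairs $(\sigma(y),c(y))$ by integers $0\le\iota(y)<R'$, where $R'\le5dKR$, and put
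\[
\Phi(y)=\big(\psi(y),\,\iota(y),\,\iota(y)^2\big)\in\Z^{m+2}\,.
\]
The arcs of the second kind ensure that $\Phi$ is injective. Let $u\to v$ be an edge and $\Phi(u')-\Phi(v')=\Phi(u)-\Phi(v)$. Since $\iota(u)\neq\iota(v)$, the last two coordinates give $\iota(u')=\iota(u)$ and $\iota(v')=\iota(v)$. Thus $(u',v')$ is a rival with $c(u')=c(u)$, so $u'=u$. Injectivity now gives $v'=v$. Hence $\Phi$ is separating.

Finally, read $\Phi(y)$ as the digits of an integer in the mixed base $2Q,\dots,2Q,2R',2R'^2$. This linear map is injective on $\Phi(V)-\Phi(V)$, and its values on $\Phi(V)$ are non--negative and less than $4R'^3(2Q)^m$.
\end{proof}

Our labels will be built from the following data. We have an orientation of $H$, a proper colouring $\la$ of $H$ by positive integers, and partitions $\cP_j$, $j\in\cJ$, of $V$ into {\it cells}. For each edge $e=(u\to v)$ we have a set $V_e\subseteq V$ and a set $J_e\subseteq\cJ$ such that $u,v$ lie in the same cell of $\cP_j$ for all $j\in J_e$. Call a map $x:V\to\{0,\dots,q-1\}^{\cJ}$ {\it admissible} if each digit $x_j$ is constant on the cells of $\cP_j$. Let $Z_e$ be the number of pairs $(u',v')\in V\times V_e$ such that
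\begin{equation}\label{f:event}
\begin{gathered}
\la(u)x(u')-\la(v)x(v')=\la(u)x(u)-\la(v)x(v)\,,\\
x_j(u')=x_j(v')=x_j(u)\quad\mbox{ for all } j\in J_e\,.
\end{gathered}
\end{equation}
Given $W\subseteq V$, let $f_W(u',v')$ count the indices $j\in\cJ$ for which at least one of the $\cP_j$--cells of $u',v'$ is disjoint from $W$. Let $g_W(u',v')$ count the indices $j\in J_e$ for which these two cells are distinct and both are disjoint from $W$.

We bound all the numbers $Z_e$ at once by taking a high moment, as in the treatment of upper tails in \cite{JOR}.

\begin{lemma}\label{l:moments}
Suppose that for each edge $e=(u\to v)$ and each set $W\supseteq\{u,v\}$ one has
\begin{equation}\label{cond:sum}
\sum_{(u',v')\in V\times V_e}q^{-f_W(u',v')-g_W(u',v')}\le B|W|^2\,.
\end{equation}
Then there is an admissible $x$ such that $Z_e\ll B\log^2n$ for all edges $e$.
\end{lemma}
\begin{proof}
Choose the digits uniformly and independently for all $j$ and all cells of $\cP_j$. Fix $e$ and $W\supseteq\{u,v\}$, and condition on the digits of all cells meeting $W$. This fixes the right--hand sides in \eqref{f:event}.

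If $j$ is counted by $f_W(u',v')$, then the $j$th coordinate of the first equation contains a free digit with coefficient $\la(u)$, $-\la(v)$ or $\la(u)-\la(v)$. All three are non--zero, so it holds with probability at most $q^{-1}$. If $j$ is also counted by $g_W(u',v')$, then the second line of \eqref{f:event} prescribes two independent free digits, which has probability $q^{-2}$. Different $j$ are independent. Thus the conditional probability of \eqref{f:event} is at most $q^{-f_W(u',v')-g_W(u',v')}$.

Expand $\mathbb{E}Z_e^r$ as a sum over sequences of $r$ pairs. Let $W_i$ consist of $u,v$ and the entries of the first $i-1$ pairs, so that $|W_i|\le2i$. The events \eqref{f:event} for these $i-1$ pairs depend only on the cells meeting $W_i$. Summing over the pairs from the last to the first and using \eqref{cond:sum} with $W=W_i$, we obtain
\[
\mathbb{E}Z_e^r\le\prod_{i=1}^rB(2i)^2\le(4Br^2)^r\,.
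\]
Take $r=\lceil2\log n\rceil$. By Markov's inequality, $Z_e>12Br^2$ with probability at most $3^{-r}<n^{-2}$, and there are fewer than $n^2$ edges.
\end{proof}

For the rest of the construction we put
\[
T=\big\lceil\sqrt{\log n}\,\big\rceil\,,\qquad q=\big\lceil n^{\frac{2}{(k+b)T}}\big\rceil\,,\qquad \cJ=[k]\times[T]\,.
\]
Since $1\le b\le k$, we have
\begin{equation}\label{f:q}
q^{(k+b)T}\ge n^2\,,\qquad n\le q^{kT}\le2^{kT}n^{\frac{2k}{k+b}}\,,\qquad \sqrt{\log n}\ll_k\log q\ll\sqrt{\log n}\,.
\end{equation}

\begin{proposition}\label{p:model}
Suppose that $H$ has a $(k,b)$--cover $F_1,\dots,F_k$ in which all components have at most $h$ vertices, $h\ge2$. Then
\[
L(H)\le n^{\frac{2k}{k+b}}\exp\big(O_{k,h}(\sqrt{\log n}\,)\big)\,.
\]
\end{proposition}
\begin{proof}
We may assume that there are no isolated vertices. Indeed, we can give each of them a new neighbour and add the new edges to all $F_i$, which at most doubles $n$.

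All degrees are at most $d:=kh$. Orient $H$ arbitrarily and take a proper colouring $\la:V\to[2d+1]$. For each $(i,t)\in\cJ$ let $\cP_{i,t}$ be the partition into the components of $F_i$. Put $J_e=I_e\times[T]$ and $V_e=V$.

Let us check \eqref{cond:sum}. Write $U(y)$ for the union of the $k$ components containing $y$, and $U(W)=\bigcup_{y\in W}U(y)$. Then $|U(y)|\le d$. The pairs with $u',v'\in U(W)$ contribute at most $d^2|W|^2$. For all other pairs $f_W=kT$. Among them, at most $3d|W|n$ have an entry in $U(W)$ or satisfy $v'\in U(u')$, and for the rest $g_W=bT$. By \eqref{f:q} the sum in \eqref{cond:sum} is at most
\[
d^2|W|^2+3d|W|\,nq^{-kT}+n^2q^{-(k+b)T}\le5d^2|W|^2\,.
\]
So Lemma \ref{l:moments} gives an admissible $x$ with $Z_e\ll d^2\log^2n$ for all $e$.

Put $\psi(y)=\la(y)x(y)$. Let the type of $y$ consist of $\la(y)$ and the $k$ numbers $\sum_{t=1}^Tx_{i,t}(y)^2$, $i\in[k]$. There are at most $(2d+1)(Tq^2)^k$ types. Let $(u',v')$ be a rival of $e=(u\to v)$. Then $\la(u')=\la(u)$ and $\la(v')=\la(v)$, so the first line of \eqref{f:event} holds. The restrictions of $x(u)$ and $x(v)$ to $J_e$ are the same vector $z$. By the choice of types, the restrictions of $x(u')$ and $x(v')$ to $J_e$ have norm $\|z\|$. Hence Lemma \ref{l:sphere} gives the second line of \eqref{f:event}.

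Thus $e$ has at most $Z_e$ rivals. It remains to use Lemma \ref{l:rivals} with $Q=(2d+1)q$ and $m=kT$, together with \eqref{f:q}.
\end{proof}

For $D=3$ the next statement closes the gap between the exponents in \eqref{f:gap}.

\begin{corollary}\label{cor:degree}
Let $D\ge2$ and $\eps>0$. If $H$ has maximum degree at most $D$, then
\[
L(H)\ll_{D,\eps}n^{\frac{2D}{D+2}+\eps}\,.
\]
\end{corollary}
\begin{proof}
Lemma \ref{l:cover} gives a $(D,2)$--cover by pseudoforests. In each of their components call the cycle the core, or take any vertex as the core if there is no cycle. Number the edges of the cycle consecutively, and number every other edge by the distance from its farther end to the core. Fix $s\ge2$. Deleting the edges whose numbers lie in a given class modulo $s$ leaves components of diameter at most $4s$, and hence of size $O_{D,s}(1)$. Doing this for each pseudoforest and each class, we get a $(Ds,2s-2)$--cover. Now apply Proposition \ref{p:model} with $s$ large.
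\end{proof}

\section{General case}\label{sec:general}

If the degrees are unbounded, then no cover of bounded length has bounded components. We shall use instead partitions whose cells grow with $t$, and let an edge share fewer digits when it touches a heavy vertex. To measure heaviness we need a standard consequence of the separator theorem for graphs of bounded treewidth \cite{RSey}.

\begin{lemma}\label{l:separators}
Let $F$ be a graph on $n$ vertices of treewidth at most $\tau$. One can assign to each vertex $y$ a set $A(y)$ of at most $(\tau+1)(1+\log_2n)$ vertices so that each non--empty connected set of vertices $Y$ contains a vertex of $\bigcap_{y\in Y}A(y)$.
\end{lemma}
\begin{proof}
There is a set $X$ of at most $\tau+1$ vertices such that all components of $F-X$ have at most $n/2$ vertices. Put $A(y)=X$ for $y\in X$. For any other $y$ let $A(y)$ be the union of $X$ and the set given by induction in the component of $y$. If $Y$ meets $X$, then any vertex of $X\cap Y$ will do. Otherwise $Y$ lies in one component.
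\end{proof}

The bound of Proposition \ref{p:model} holds under a much weaker hypothesis.

\begin{proposition}\label{p:general}
Suppose that $H$ has a $(k,b)$--cover $F_1,\dots,F_k$ by subgraphs of treewidth at most $\tau$, $\tau\ge1$. Then
\[
L(H)\le n^{\frac{2k}{k+b}}\exp\big(O_{k,\tau}(\sqrt{\log n}\,)\big)\,.
\]
\end{proposition}
\begin{proof}
As before, we may assume that there are no isolated vertices. We may also assume that $n$ is large in terms of $k$ and $\tau$. Each $F_i$ is $\tau$--degenerate, so $H$ has an orientation with out--degrees at most $d:=k\tau$. Fix it, and fix a proper colouring $\la:V\to[2d+1]$.

We first assign weights to the vertices. Let $P(y)$ consist of the out--neighbours of $y$ and of the $k$ sets $A(y)$ given by Lemma \ref{l:separators} for $F_1,\dots,F_k$. Then
\[
|P(y)|\le h:=d+k(\tau+1)(1+\log_2n)\,.
\]
Define $w:V\to\mathbb{R}$ by the equations
\begin{equation}\label{def:w}
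w(z)=1+\frac1{2h}\sum_{y\,:\,z\in P(y)}w(y)\,,\qquad z\in V\,.
\end{equation}
The linear operator on the right has non--negative entries and norm at most $1/2$ on $\ell^1(V)$. Summing its powers, we find a solution with $w\ge1$ and $w(V)\le2n$, where $w(Y):=\sum_{y\in Y}w(y)$. If $Y$ is connected in some $F_i$, then some $z\in Y$ lies in $P(y)$ for all $y\in Y$, and \eqref{def:w} gives
\begin{equation}\label{f:w_connected}
w(Y)\le2h\max_{z\in Y}w(z)\,.
\end{equation}
Similarly, $w(u)\le2h\,w(v)$ for each edge $u\to v$.

Let the {\it level} $\ell(y)$ be the least integer $t\ge1$ with $w(y)\le q^{bt}$. By \eqref{f:q} we have $\ell(y)\le2kT$ and, as $n$ is large, $q\ge2h$. Hence both ends of an edge $e=(u\to v)$ have level at most
\[
t_e:=\ell(v)+1\,.
\]
Let the cells of $\cP_{i,t}$ be the components of the subgraph of $F_i$ induced on the vertices of level at most $t$, all other vertices being singletons. Put
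\[
J_e=I_e\times\{t~:~t_e\le t\le T\}\,,\qquad V_e=\{v'\in V~:~\ell(v')=\ell(v)\}\,.
\]
The set $J_e$ may be empty. For every $j\in J_e$ the vertices $u,v$ lie in the same cell of $\cP_j$, as they should.

Our main task is to check \eqref{cond:sum}. Fix $e$ and $W$. For $t\in[T]$ let $U_t(y)$ be the union of the cells of $y$ in $\cP_{1,t},\dots,\cP_{k,t}$, and let $U_{T+1}(y)=V$. These sets increase with $t$. Write $U_t(W)=\bigcup_{y\in W}U_t(y)$ and
\[
p_t=\max_y|U_t(y)|\,,\qquad c_t=\max_y|U_t(y)\cap V_e|\,,\qquad \Lambda=2hk\,.
\]
If $t\le T$, then either $U_t(y)=\{y\}$ or, by \eqref{f:w_connected}, $w(U_t(y))\le\Lambda q^{bt}$. All vertices have weight at least $1$, and those of $V_e$ have weight at least $q^{b(t_e-2)}$. Therefore
\begin{equation}\label{f:p_c}
\begin{aligned}
p_t&\le\Lambda q^{bt}\,, &\qquad c_t&\le\Lambda q^{2b+b(t-t_e)_+}\qquad(t\le T)\,,\\
p_{T+1}&=n\,, & c_{T+1}&\le2nq^{2b-bt_e}\,.
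\end{aligned}
\end{equation}
We claim that for $1\le\mu\le M\le T+1$ one has
\begin{equation}\label{f:claim}
\max\{p_Mc_\mu,\,p_\mu c_M\}\le\Lambda^2q^{3k}\cdot q^{k(M-1)+b(\mu-t_e)_+}\,.
\end{equation}
Indeed, by \eqref{f:p_c} and the inequality $\mu+(M-t_e)_+\le M+(\mu-t_e)_+$, the left--hand side is at most
\[
\begin{cases}
\Lambda^2q^{2b+bM+b(\mu-t_e)_+} & \mbox{if } M\le T\,,\\
2\Lambda n\,q^{2b+b(\mu-t_e)_+} & \mbox{if } \mu\le T,\ M=T+1\,,\\
2n^2q^{2b-bt_e} & \mbox{if } \mu=M=T+1\,.
\end{cases}
\]
In these three cases \eqref{f:claim} follows from $b\le k$, from $n\le q^{kT}$ and from $n^2\le q^{(k+b)T}$, respectively.

For $(u',v')\in V\times V_e$ let $s_1,s_2,s_3\in[T+1]$ be the least indices such that
\[
u'\in U_{s_1}(W)\,,\qquad v'\in U_{s_2}(W)\,,\qquad v'\in U_{s_3}(u')\,.
\]
Put $M=\max\{s_1,s_2\}$ and $\mu=\min\{s_1,s_2,s_3\}$. Every $(i,t)\in\cJ$ with $t<M$ is counted by $f_W$, and every $(i,t)\in J_e$ with $t<\mu$ is counted by $g_W$. Thus
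\begin{equation}\label{f:fg}
f_W(u',v')+g_W(u',v')\ge k(M-1)+b(\mu-t_e)_+\,.
\end{equation}
If $\mu=s_1$, then $u'\in U_\mu(W)$ and $v'\in U_M(W)$. Otherwise $u'\in U_M(W)$ and $v'\in U_\mu(W\cup\{u'\})$. So the number of pairs with given $M$ and $\mu$ is at most
\[
|W|^2p_\mu c_M+|W|(|W|+1)p_Mc_\mu\,.
\]
Together with \eqref{f:claim} and \eqref{f:fg}, this proves \eqref{cond:sum} with
\[
B=3(T+1)^2\Lambda^2q^{3k}=\exp\big(O_{k,\tau}(\sqrt{\log n}\,)\big)\,.
\]
Take $x$ from Lemma \ref{l:moments}, and put $\psi(y)=\la(y)x(y)$.

It remains to choose the types. Let $\Theta(y)$ be the set of numbers $\ell(z)+1$, where $z$ is $y$ or an out--neighbour of $y$. Then $|\Theta(y)|\le d+1$, and $t_e\in\Theta(y)$ for each edge $e$ containing $y$. Let the type of $y$ consist of $\la(y)$, $\ell(y)$, $\Theta(y)$ and the array of numbers
\[
\sum_{\theta\le t\le T}x_{i,t}(y)^2\,,\qquad i\in[k]\,,\quad\theta\in\Theta(y)\,.
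\]
The number of types is $(Tq)^{O_{k,\tau}(1)}=\exp(O_{k,\tau}(\sqrt{\log n}\,))$. If $(u',v')$ is a rival of $e=(u\to v)$, then $v'\in V_e$, the first line of \eqref{f:event} holds, and the restrictions of $x(u')$, $x(v')$ to $J_e$ have the same norm as the common restriction of $x(u)$, $x(v)$. Lemma \ref{l:sphere} gives the second line of \eqref{f:event}. Hence $e$ has at most $Z_e\ll B\log^2n$ rivals. We conclude by Lemma \ref{l:rivals} with $Q=(2d+1)q$ and $m=kT$, using \eqref{f:q}.
\end{proof}

Write $a=k/b$ and apply Proposition \ref{p:general} with $\tau=2$ to the cover from Lemma \ref{l:cover}. We obtain the following bound, which contains the first part of Theorem \ref{t:main}.

\begin{corollary}\label{cor:density}
Let $a\ge1$ be rational and $\rho(H)\le a$. Then
\[
L(H)\le n^{\frac{2a}{a+1}}\exp\big(O_a(\sqrt{\log n}\,)\big)\,.
\]
\end{corollary}

Covers of larger treewidth can do much better than the density suggests.

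\begin{corollary}\label{cor:minor}
Let $s\ge3$ and $\eps>0$. If $H$ has no $K_s$ minor, then $L(H)\ll_{s,\eps}n^{1+\eps}$. In particular, each planar graph on $n$ vertices is an induced subgraph of a Cayley graph of a cyclic group of order $n^{1+o(1)}$.
\end{corollary}
\begin{proof}
By the theorem of DeVos et al.\ \cite{DeVos}, for any $k\ge2$ the edges of $H$ can be split into $k$ classes so that the union of any $k-1$ classes has treewidth $O_{s,k}(1)$. These unions form a $(k,k-1)$--cover, and Proposition \ref{p:general} gives the exponent $2k/(2k-1)$. Take $k$ large.
\end{proof}

We turn to the lower bound. Counting the possible embeddings and connection sets gives the order $n^{2a/(a+1)}$; for cubic graphs and abelian groups this is the bound of \cite{FB}. To gain an unbounded factor we use two known results.

The first is the following special case of the container theorem of Saxton and Thomason \cite[Corollary 3.6]{ST}, in its version for sets inducing a degenerate subhypergraph (their parameter $\tau$ is taken to be $N^{-1/2}\log N$). Let $\delta>0$ and let $N$ be large in terms of $\delta$. Consider a $3$--uniform $N$--regular hypergraph on $3N$ vertices in which any two vertices lie in at most one edge. Then there are at most $\exp(\sqrt N\log^3N)$ sets of vertices, called containers, each spanning at most $\delta N^2$ edges, such that every set spanning only pairwise disjoint edges lies in a container.

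The second is the removal lemma of Green \cite{Green}, extended to all finite groups by Kr\'al', Serra and Vena \cite{KSV}. For each $\eps>0$ there is $\delta>0$ with the following property. If $X,Y,Z\subseteq\Gr$ and the equation $x^{-1}y=z$ has at most $\delta|\Gr|^2$ solutions in $X\times Y\times Z$, then all solutions can be destroyed by deleting at most $\eps|\Gr|$ elements in total.

\begin{lemma}\label{l:containers}
Let $\eps>0$, and let $\Gr$ be a group of order $N\ge N_0(\eps)$. There is a family $\cR$ of at most $\exp(\sqrt N\log^3N)$ subsets of $\Gr$, each of size at most $\eps N$, with the following property. If $x_i,y_i,z_i\in\Gr$, $i\in[s]$, satisfy
\begin{equation}\label{f:triples}
x_i^{-1}y_j=z_l\quad\Longleftrightarrow\quad i=j=l\,,
\end{equation}
then some $R\in\cR$ meets all the sets $\{x_i,y_i,z_i\}$.
\end{lemma}
\begin{proof}
Take $\delta$ from the removal lemma, and consider the hypergraph on three disjoint copies of $\Gr$ with edges $(x,y,x^{-1}y)$. For each container choose a set of at most $\eps N$ vertices meeting all edges inside it, and regard this set as a subset of $\Gr$. These subsets form $\cR$. By \eqref{f:triples} the elements $x_i,y_i,z_i$ span exactly $s$ pairwise disjoint edges, so they lie in one container.
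\end{proof}

\begin{proposition}\label{p:lower}
Fix $a>1$, $\Delta,K\ge1$ and $\gamma>0$. For all large $n$ there are at most $(\gamma n)^{an}$ graphs $H$ on the vertex set $[n]$ that have exactly $an$ edges, maximum degree at most $\Delta$, and $\eta(H)\le Kn^{2a/(a+1)}$.
\end{proposition}
\begin{proof}
Put $E=an$ and $N_1=Kn^{2a/(a+1)}$. After multiplying the host group by a cyclic group, we may assume that its order $N$ lies in $[N_1,2N_1]$. By Pyber's theorem \cite{Pyber} there are $\exp(O(\log^3N))$ groups of order $N$, so the total number of possible groups is $\exp(o(n))$. Fix one of them, $\Gr$. We have $E/N\to0$, $\sqrt N\log^3N=o(n)$ and, since $E!\ge(E/3)^E$,
\begin{equation}\label{f:Omega}
\Omega:=\frac{N^{n+E}}{E!}\le(2K)^{n+E}n^{2E}(3/E)^E\le(36K^2n)^E\,.
\end{equation}

Let $\varphi:[n]\to\Gr$ be an induced embedding of $H$ into a Cayley graph. The {\it class} of an edge $uv$ is the set $\{g,g^{-1}\}$, where $g=\varphi(u)^{-1}\varphi(v)$. Let $Z$ contain one element from each class that occurs. Then $|Z|\le E$, and the pair $(\varphi,Z)$ determines $H$, because $u,v$ are adjacent exactly when $\varphi(u)^{-1}\varphi(v)\in Z\cup Z^{-1}$. The number of pairs with $|Z|\le3E/4$ is at most
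\begin{equation}\label{f:few_classes}
N^n\sum_{r\le3E/4}\frac{N^r}{r!}\le(E+1)(E/N)^{E/4}\,\Omega\,.
\end{equation}

Suppose now that $|Z|>3E/4$. Then more than $E/2$ edges are alone in their classes. Among them we find a matching $u_iv_i$, $i\in[s]$, with $s\ge E/(4\Delta)$. Put $x_i=\varphi(u_i)$, $y_i=\varphi(v_i)$, $z_i=x_i^{-1}y_i$, and choose $Z$ so that it contains all $z_i$. If $x_i^{-1}y_j=z_l$, then $u_iv_j$ is an edge, as the embedding is induced. It has the same class as $u_lv_l$, so $i=j=l$. Thus \eqref{f:triples} holds.

Apply Lemma \ref{l:containers} with a small $\eps>0$. For some $R\in\cR$, either at least $E/(8\Delta)$ values of $\varphi$ or at least $E/(8\Delta)$ elements of $Z$ lie in $R$. Among sequences of $r\le E$ elements of $\Gr$, the proportion with so many terms in $R$ is at most $2^E\eps^{E/(8\Delta)}$. Hence the number of pairs $(\varphi,Z)$ arising in this case is at most
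\begin{equation}\label{f:many_classes}
2(E+1)\,|\cR|\cdot2^E\eps^{E/(8\Delta)}\,\Omega\,.
\end{equation}
Adding \eqref{f:few_classes} and \eqref{f:many_classes}, summing over $\Gr$ and using \eqref{f:Omega}, we see that the number of graphs is at most $\exp(o(n))\,(72K^2\eps^{1/(8\Delta)}n)^E$. It remains to take $\eps$ small.
\end{proof}

The following family is large enough for Proposition \ref{p:lower} to apply, and it proves \eqref{f:main_lower}.

\begin{example}\label{exm:lifts}
Let $a=k/b>1$, and let $n_0>2\lceil a\rceil$ be a multiple of $b$. Define a graph $H_*$ on $\Z/n_0\Z$ by joining each $i$ to the next $\lfloor a(i+1)\rfloor-\lfloor ai\rfloor$ vertices. It has $an_0$ edges. A proper subset $U$ of the vertices splits into maximal arcs. Fewer than $al+1$ edges start in an arc with $l$ vertices, and one of them, from the last vertex of the arc to the next vertex, leaves $U$. Hence $\rho(H_*)=a$.

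Replace each vertex of $H_*$ by $r$ vertices and each edge by an arbitrary perfect matching. The resulting graphs have $n=rn_0$ vertices, $an$ edges and bounded degrees. The preimage of a pseudoforest is a pseudoforest, so by Lemma \ref{l:cover} they have density at most $a$. Their number is
\[
(r!)^{an_0}\ge\big(n/(3n_0)\big)^{an}\,.
\]
By Proposition \ref{p:lower}, for any fixed $K$ and large $r$ one of them has $\eta>Kn^{2a/(a+1)}$. Let $H_n$ be the graph of this family with the largest $\eta$. If $n$ is not divisible by $n_0$, add fewer than $n_0$ isolated vertices. Then \eqref{f:main_lower} holds, and Theorem \ref{t:main} is proved.
\end{example}

For regular graphs the worst case is also the typical one.

\begin{corollary}\label{cor:regular}
Fix $D\ge3$ and $K\ge1$. As $n\to\infty$ with $Dn$ even, almost all $D$--regular graphs $H$ on $[n]$ satisfy
\[
Kn^{\frac{2D}{D+2}}<\eta(H)\le\eta_{\rm ab}(H)\le n^{\frac{2D}{D+2}}\exp\big(O_D(\sqrt{\log n}\,)\big)\,.
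\]
The upper bound holds for all graphs of maximum degree at most $D$.
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{f:eta_L} and Corollary \ref{cor:density} with $a=D/2$. By \cite{BC} there are at least $(cn)^{Dn/2}$ labelled $D$--regular graphs, where $c=c(D)>0$. So the lower bound follows from Proposition \ref{p:lower} with $\gamma=c/2$.
\end{proof}

\begin{problem}
For cubic graphs we have shown that $n^{-6/5}\max_H\eta(H)$ tends to infinity and is at most $\exp(O(\sqrt{\log n}\,))$. How fast does it grow? Also, Lemma \ref{l:sphere} requires digits that do not wrap around, so our construction says nothing about groups of bounded exponent. What is the right exponent for cubic graphs if the host group has to be $\mathbb{F}_2^m$?
\end{problem}

\end{document}
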